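\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\mA}{\bm{A}}
\newcommand{\mB}{\bm{B}}
\newcommand{\vb}{\bm{b}}
\newcommand{\vc}{\bm{c}}
\newcommand{\vd}{\bm{d}}
\newcommand{\vf}{\bm{f}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vz}{\bm{z}}
\newcommand{\zero}{\bm{0}}
\newcommand{\one}{\bm{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\fin}{in}
\DeclareMathOperator{\fout}{out}

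\title{Linear Programming Reduces to Two-Commodity Flow\\ in Two Short Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding, Kyng and Zhang (ICALP'22) proved that a polynomially bounded linear program can be
turned, in nearly-linear time, into a directed 2-commodity flow instance, in such a way that
exact flows give exact solutions and approximate flows give approximate solutions. Their
proof refines a construction of Itai (JACM'78) into a chain of nine reductions, each with its
own error analysis.

We prove the same theorem in two short steps. The first is a standard binary expansion of
the coefficients. The second writes down the final network at once. It is a capacitated
version of the network that Even, Itai and Shamir (SICOMP'76) used to encode satisfiability
by integral flows, and we show that its fractional flows encode linear inequalities. The error
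analysis of the network consists of one counting argument and two cuts. The resulting graph
is acyclic, and the bounds on the capacities and on the loss of accuracy are better than those
of the original theorem.
\end{abstract}

\section{Introduction}

In the \emph{2-commodity flow problem} (2CF), two commodities share the capacities of a
directed graph. Each has its own source and sink, and we ask whether their total throughput
can reach a given target. This is a linear program (LP) of a very special form. Nevertheless,
every LP can be put in this form. Itai \cite{I78} showed this with a polynomial-time
reduction. Ding, Kyng and Zhang \cite{DKZ22} showed that nearly-linear time suffices and
that the reduction tolerates small errors. Hence a fast high-accuracy algorithm for sparse 2CF
would be an almost equally fast algorithm for sparse LPs. This paper gives a short,
self-contained proof of their theorem.

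\paragraph{Why is the known proof long?}
The reduction of \cite{DKZ22} first converts inequalities to equations. It models the equations
by flows with side conditions: some edges must carry equal amounts, some must be full, and
some admit only one commodity. These conditions are then removed one after another by
gadgets. In all there are eight intermediate problems, and errors in congestion, demand,
homology and type have to be followed through the gadgets.

\paragraph{Working with inequalities.}
A capacity constraint is already an inequality, and we never leave the setting of inequalities.
The first commodity represents the variables. The second commodity tests each constraint by
trying to pass through the capacity that the first has left unused. For such a test to be sound,
we need only \emph{lower} bounds on the amount of each commodity on certain edges. We do
not have to force two flows to be equal or keep a commodity off an edge, and the lower bounds
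can be read from cuts.

\subsection{Background: Bounded programs and the model of computation}

We work in the setting of \cite{DKZ22}. The LP has integer data of magnitude at most $X$, its
constraint matrix has $N$ nonzero entries, and a bound $R$ on the $\ell_1$ norm of its feasible
points is given. It is \emph{polynomially bounded} if $X$ and $R$ are at most $\poly(N)$. No
condition number is assumed to be small. Running times count arithmetic operations and
comparisons.

\subsection{Previous work}

The theorem that we reprove, and the notions of approximate solution, are due to Ding, Kyng
and Zhang \cite{DKZ22}, who build on Itai \cite{I78}. Both of our steps also have precedents.

The first step represents $2^hx$ by a chain of variables, each twice the one before. This is
the coefficient reduction of De Loera and Onn \cite{DO06}. They use it in a polynomial-time,
exact representation of rational polytopes as 3-way transportation polytopes and as bipartite
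2-commodity flow polytopes. Their construction also pairs each variable $x$ with a
complement $U-x$, as ours does.

The layout of the network in the second step is taken from the proof by Even, Itai and Shamir
\cite{EIS76} that \emph{integral} 2-commodity flow is NP-complete. There, one commodity
picks one of two paths for each Boolean variable, and the other reaches each clause through
an edge that was left free. We let the first commodity split between the two paths, give the
edges large capacities, and replace clauses by inequalities. The general idea that the fractional
relaxation of an NP-hard problem can be as hard as all of linear programming was developed by
Pr\r{u}\v{s}a and Werner \cite{PW19}.

What we add is the observation that this one network can replace the whole chain of flow
gadgets in \cite{I78,DKZ22}, together with its error analysis. We use no result from these papers
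as a black box.

\subsection{Our contributions}

The following is the main theorem of \cite{DKZ22}, with the added property of acyclicity. The
precise version is Theorem~\ref{thm:main}.

\begin{theorem}[Main Theorem (Informal)]
A polynomially bounded LP with integer data and $N$ nonzero entries can be transformed in time
$O(N\log N)$ into a 2CF instance on an acyclic graph with $O(N\log N)$ edges and polynomially
bounded integer capacities. Either both instances have a solution or neither does. From a flow
with additive error $\eps$, we can read off in time $O(N\log N)$ a solution of the LP with
additive error $\poly(N)\,\eps$.
\end{theorem}

The main contribution is the brevity of the proof. It also gives better parameters, as
Table~\ref{tab:compare} shows. In particular, the loss of accuracy does not depend on $R$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\caption{The two reductions from LP to 2CF. Here $\ell=1+\lfloor\log_2X\rfloor$.}
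\label{tab:compare}
\medskip
\begin{tabular}{|l|c|c|}
\hline
 & \cite[Theorem 3.1]{DKZ22} & Theorem~\ref{thm:main}\\ \hline
Reduction steps & 9 & 2\\ \hline
Vertices, edges, running time & $O(N\ell)$ & $O(N\ell)$\\ \hline
Capacities and target & $O(N^3RX^2\ell^2)$ & $O(NRX\ell)$\\ \hline
Factor lost in accuracy & $O(N^7RX^3\ell^6)$ & $O(N^3X\ell^2)$\\ \hline
\end{tabular}
\end{table}

\paragraph{Open problems.}
We have not tried to minimize the loss of accuracy, and we do not know its best possible order.
Our graph is always sparse, so we make no progress on the question from \cite{DKZ22} of
whether a reduction can preserve the shape of a dense LP.

\subsection{Organization of the remaining paper}

Section~\ref{sec:prelim} defines the three problems involved. Section~\ref{sec:results} states
the result and outlines the argument. Section~\ref{sec:details} carries out the two steps, and
Section~\ref{sec:main} composes them.

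\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

Entries of matrices and vectors are written $\mA(i,j)$ and $\vx(j)$. The largest absolute value
of an entry is $\norm{\cdot}_{\max}$, the all-ones vector is $\one$, and $[n]=\{1,\dots,n\}$.
Given flows $\vf_1,\vf_2$ on a directed graph and a vertex set $S$, we write $\fin_k(S)$ and
$\fout_k(S)$ for the sum of $\vf_k$ over the edges that enter $S$ and leave $S$, respectively.

\subsection{Problem Definitions}

For each problem we define an \emph{$\eps$-solution}, for $\eps\ge0$. A \emph{solution} is a
$0$-solution. The exact problem asks for a solution, or a correct report that none exists. The
approximate problem, whose name ends in an extra \textsc{a}, has $\eps$ as a further input. It
asks for an $\eps$-solution, or a correct report that no exact solution exists.

\subsubsection{Linear Programming and Linear Inequalities}

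\begin{definition}[Linear programming (\textsc{lp})]
An instance $(\mA,\vb,\vc,K,R)$ consists of $\mA\in\Z^{m\times n}$, $\vb\in\Z^m$,
$\vc\in\Z^n$, $K\in\Z$, and $R\ge1$ such that $\norm{\vx}_1\le R$ whenever $\vx\ge\zero$ and
$\mA\vx\le\vb$. An $\eps$-solution is a vector $\vx\ge\zero$ with
\[
\mA\vx\le\vb+\eps\one \qquad\text{and}\qquad \vc^\top\vx\ge K-\eps .
\]
\end{definition}

Throughout, we let
\[
N=\nnz(\mA),\qquad
X=\max\{\norm{\mA}_{\max},\norm{\vb}_{\max},\norm{\vc}_{\max},|K|\},\qquad
\ell=1+\lfloor\log_2X\rfloor .
\]
We keep the convention of \cite{DKZ22} that $N\ge\max\{m,n\}\ge1$. In particular $X\ge1$.

Our only intermediate problem is a system of inequalities whose coefficients are counted in unary.

\begin{definition}[Linear inequalities in a box (\textsc{lib})]
An instance $(\mB,\vd,U)$ consists of $\mB\in\Z^{q\times p}$ with $p,q\ge1$, a vector
$\vd\in\Z^q$, and a positive integer $U\ge\norm{\vd}_{\max}$. Its \emph{size} is
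\[
\sigma=p+q+\sum_{i,j}|\mB(i,j)| .
\]
An $\eps$-solution is a vector $\vz\in[0,U]^p$ with $\mB\vz\le\vd+\eps\one$.
\end{definition}

\subsubsection{Flow Problems}

\begin{definition}[2-commodity flow (\textsc{2cf})]
An instance $(G,\vu,s_1,t_1,s_2,t_2,T)$ consists of a directed graph $G=(V,E)$ without parallel
edges, capacities $\vu\in\Z_{>0}^E$, two source-sink pairs, and a target $T\ge0$. An
$\eps$-solution is a pair $\vf_1,\vf_2\in\R_{\ge0}^E$ for which there are numbers $F_1,F_2$ with
$F_1+F_2\ge T$ such that, for $k=1,2$,
\begin{align}
&\vf_1(e)+\vf_2(e)\le\vu(e)+\eps &&\text{for all } e\in E, \label{eq:cap}\\
&|\fin_k(v)-\fout_k(v)|\le\eps &&\text{for all } v\in V\setminus\{s_k,t_k\}, \label{eq:cons}\\
&|\fout_k(s_k)-F_k|\le\eps,\qquad |\fin_k(t_k)-F_k|\le\eps . \label{eq:value}
\end{align}
\end{definition}

In \cite{DKZ22} the target is called $R^{2cf}$, and the approximate problem requires $F_1+F_2$ to
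equal it. Every approximate solution in that sense is also one in ours. As in \cite{DKZ22},
condition \eqref{eq:cons} applies also at the terminals of the other commodity. Summing
\eqref{eq:cons} over a set of vertices gives
\begin{equation}
\label{eq:cut}
|\fin_k(S)-\fout_k(S)|\le|V|\,\eps\qquad\text{for all } S\subseteq V\setminus\{s_k,t_k\}.
\end{equation}

\section{Main results}
\label{sec:results}

\begin{theorem}
\label{thm:main}
From an \textsc{lpa} instance $(\mA,\vb,\vc,K,R,\eps^{lp})$ we can construct, in time $O(N\ell)$,
a \textsc{2cfa} instance $(G,\vu,s_1,t_1,s_2,t_2,T,\eps^{2cf})$ with $G=(V,E)$ acyclic and
\[
|V|,|E|=O(N\ell),\qquad \norm{\vu}_{\max},\,T=O(NRX\ell),\qquad
\eps^{2cf}=\Omega\!\left(\frac{1}{N^3X\ell^2}\right)\eps^{lp}.
\]
If the \textsc{lp} instance has a solution, so does the \textsc{2cf} instance. Any
$\eps^{2cf}$-solution of the \textsc{2cf} instance can be converted in time $O(N\ell)$ into an
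$\eps^{lp}$-solution of the \textsc{lp} instance. This includes the exact case
$\eps^{lp}=\eps^{2cf}=0$.
\end{theorem}

\begin{corollary}
\label{cor:main}
Let $a\ge1$ be a constant. An algorithm for \textsc{2cfa} with running time
$O(|E|^a\poly\log(\norm{\vu}_1/\eps))$, even one restricted to acyclic graphs, yields an algorithm
for \textsc{lpa} with running time $O(N^a\poly\log(NRX/\eps))$.
\end{corollary}

\subsection{Overview of our proof}

\paragraph{Making the coefficients small.}
We introduce variables for $\vx(j),2\vx(j),4\vx(j),\dots$ and write each term of the LP as a signed
sum of at most $\ell$ of them. This gives a \textsc{lib} instance of size $O(N\ell)$.

\paragraph{Turning inequalities into a network.}
For each variable $\vz(j)$, commodity 1 must send $U$ units over two paths of capacity $U$. We
think of the amounts on the two paths as $\vz(j)$ and $U-\vz(j)$. Each inequality owns a few edges
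of these paths, one for each unit of each of its coefficients. For example,
$2\vz(1)-\vz(2)\le d$ owns two edges that carry $\vz(1)$ and one that carries $U-\vz(2)$; see
Figure~\ref{fig:network}. The unused capacity on these three edges is
\[
2\,(U-\vz(1))+\vz(2),
\]
which is at least $2U-d$ exactly when the inequality holds. So we ask commodity 2 to deliver
$2U-d$ units to a vertex that it can reach only through these three edges.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=1.1,
  big/.style={circle,draw,inner sep=1pt,minimum size=6mm},
  dot/.style={circle,fill,inner sep=1.4pt}]
\node[big] (s1) at (0,0) {$s_1$};
\node[big] (v1) at (1.2,1.8) {$v_1$};
\node[big] (v2) at (1.2,-1.8) {$v_2$};
\node[big] (t1) at (11.2,0) {$t_1$};
\node[big] (s2) at (3,0) {$s_2$};
\node[big] (r) at (7.3,0) {$r$};
\node[big] (t2) at (9.5,0) {$t_2$};
\node[dot] (a1) at (3,1.3) {};
\node[dot] (b1) at (4.4,1.3) {};
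\node[dot] (a2) at (5.9,1.3) {};
\node[dot] (b2) at (7.3,1.3) {};
\node[dot] (a3) at (4.4,-1.3) {};
\node[dot] (b3) at (5.9,-1.3) {};
\node[dot] (w1) at (9.5,2.6) {};
\node[dot] (w2) at (9.5,1.3) {};
\node[dot] (w3) at (9.5,-1.3) {};
\node[dot] (w4) at (9.5,-2.6) {};
\foreach \x/\y in {s1/v1,s1/v2,v1/a1,b1/a2,v2/a3,w1/t1,w2/t1,w3/t1,w4/t1}
  \draw[->] (\x)--(\y);
\draw[->] (v1)--node[above]{$P_1^-$}(w1);
\draw[->] (b2)--node[above]{$P_1^+$}(w2);
\draw[->] (b3)--node[below]{$P_2^-$}(w3);
\draw[->] (v2)--node[below]{$P_2^+$}(w4);
\foreach \x/\y in {a1/b1,a2/b2,a3/b3}
  \draw[->,line width=1.8pt] (\x)--(\y);
\foreach \x/\y in {s2/a1,s2/a2,s2/a3,b1/r,b2/r,b3/r}
  \draw[->,dashed] (\x)--(\y);
\draw[->,dashed] (r)--node[above]{\small $2U-d$}(t2);
\end{tikzpicture}
\caption{The complete network for the single inequality $2\vz(1)-\vz(2)\le d$. Marked edges are
bold, and the edges added for commodity 2 are dashed. Every edge other than $(r,t_2)$ has
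capacity $U$.}
\label{fig:network}
\end{figure}

\section{Proof details}
\label{sec:details}

For each step we first give the construction, bound its size, and show that it preserves the
existence of a solution. We then map approximate solutions back. Exact solutions are the
special case of error zero.

\subsection{LP(A) to LIB(A)}

\subsubsection{LP to LIB}

Treat the objective as row $0$, by setting $\mA(0,j)=-\vc(j)$ and $\vb(0)=-K$. The extended
matrix has at most $N+n\le2N$ nonzero entries. Expand each entry in binary:
\[
\mA(i,j)=\sum_{h=0}^{\ell-1}a_{ijh}2^h,\qquad a_{ijh}\in\{0,\operatorname{sign}\mA(i,j)\}.
\]
Let $U=X\lceil R\rceil$. The \textsc{lib} instance has variables $\vz(j,h)\in[0,U]$ for $j\in[n]$
and $0\le h<\ell$, and the inequalities
\begin{align}
\pm\bigl(\vz(j,h)-2\vz(j,h-1)\bigr)&\le0 && (j\in[n],\ 1\le h<\ell,\ \text{both signs}),
\label{eq:double}\\
\sum_{j,h}a_{ijh}\,\vz(j,h)&\le\vb(i) && (0\le i\le m). \label{eq:rows}
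\end{align}

\begin{lemma}[\textsc{lp} to \textsc{lib}]
\label{lem:lp-lib}
This is a \textsc{lib} instance with $\sigma\le11N\ell$ and $U\le2RX$, and it can be built in time
$O(N\ell)$. It has a solution whenever the \textsc{lp} instance does.
\end{lemma}

\begin{proof}
The right-hand sides have magnitude at most $X\le U$, and $U\le2RX$ because $R\ge1$. There are
$n\ell\le N\ell$ variables and $m+1+2n(\ell-1)\le2N\ell$ inequalities. The absolute values of the
coefficients add up to at most $6N\ell$ in \eqref{eq:double} and at most $2N\ell$ in
\eqref{eq:rows}. This gives the size and the running time. If $\vx$ solves the \textsc{lp}
instance, then $\vz(j,h)=2^h\vx(j)$ lies in $[0,XR]\subseteq[0,U]$ and satisfies
\eqref{eq:double} and \eqref{eq:rows}.
\end{proof}

\subsubsection{LPA to LIBA}

\begin{lemma}[\textsc{lpa} to \textsc{liba}]
\label{lem:lpa-liba}
If $\vz$ is a $\delta$-solution of this \textsc{lib} instance, then $\vx(j)=\vz(j,0)$ defines a
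$2NX\delta$-solution of the \textsc{lp} instance.
\end{lemma}

\begin{proof}
Clearly $\vx\ge\zero$. By \eqref{eq:double} and induction on $h$, we have
$|\vz(j,h)-2^h\vx(j)|\le(2^h-1)\delta$. Since $\sum_h|a_{ijh}|2^h=|\mA(i,j)|\le X$, it follows that
for $0\le i\le m$,
\[
\sum_j\mA(i,j)\vx(j)=\sum_{j,h}a_{ijh}2^h\vx(j)
\le\sum_{j,h}a_{ijh}\vz(j,h)+nX\delta
\le\vb(i)+\delta+nX\delta .
\]
Finally, $1+nX\le2NX$.
\end{proof}

\subsection{LIB(A) to 2CF(A)}

\subsubsection{LIB to 2CF}

Let $(\mB,\vd,U)$ be a \textsc{lib} instance of size $\sigma$. Write
$\mB^\pm(i,j)=\max\{\pm\mB(i,j),0\}$, so that $\mB=\mB^+-\mB^-$. Define the \emph{demand} of row
$i$ as
\[
D_i=U\sum_j\mB^+(i,j)-\vd(i).
\]
A row with $D_i\le0$ holds at every point of $[0,U]^p$. We discard such rows, which does not change
the set of $\eps$-solutions for any $\eps\ge0$. From now on $q$ counts the remaining rows, while
$\sigma$ keeps its original value.

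The network has terminals $s_1,t_1,s_2,t_2$, a vertex $v_j$ for each variable, a vertex $r_i$ for
each row, and the following edges.
\begin{enumerate}
\item \emph{Variable paths.} For each $j$ and each sign $\pm$, let $\mu=\sum_i\mB^\pm(i,j)$. Add a
path $P_j^\pm$ from $v_j$ to $t_1$ with $2\mu+2$ edges, all of whose inner vertices are new. Its
edges in positions $2,4,\dots,2\mu$ are \emph{marked}. Distribute them among the rows so that row
$i$ gets $\mB^\pm(i,j)$ of them. Let $M_i$ be the set of all marked edges given to row $i$.
\item \emph{Connectors.} For each row $i$ and each $(y,y')\in M_i$, add the edges $(s_2,y)$ and
$(y',r_i)$.
\item \emph{Gates.} Add the edges $(s_1,v_j)$ for all $j$, and $(r_i,t_2)$ for all $i$.
\end{enumerate}
The gate $(r_i,t_2)$ has capacity $D_i$, and every other edge has capacity $U$. The target is the
total capacity of the gates,
\[
T=pU+\sum_iD_i .
\]
Note that the endpoints of marked edges are inner vertices of the paths, and that no two marked
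edges share an endpoint.

For $\vz\in[0,U]^p$, the \emph{intended load} of a marked edge $e$ is $\lambda_{\vz}(e)=\vz(j)$ if
$e$ lies on $P_j^+$, and $\lambda_{\vz}(e)=U-\vz(j)$ if $e$ lies on $P_j^-$. Both directions of the
proof rest on the identity
\begin{equation}
\label{eq:key}
\sum_{e\in M_i}\bigl(U-\lambda_{\vz}(e)\bigr)
=\sum_j\Bigl(\mB^+(i,j)\bigl(U-\vz(j)\bigr)+\mB^-(i,j)\,\vz(j)\Bigr)
=D_i+\vd(i)-(\mB\vz)(i).
\end{equation}

\begin{lemma}[\textsc{lib} to \textsc{2cf}]
\label{lem:lib-2cf}
This is a \textsc{2cf} instance on an acyclic graph with $|V|,|E|\le5\sigma$ and
$\norm{\vu}_{\max}\le T\le\sigma U$, and it can be built in time $O(\sigma)$. It has a solution
whenever the \textsc{lib} instance does.
\end{lemma}

\begin{proof}
Let $W=\sum_i|M_i|=\sum_{i,j}|\mB(i,j)|$. Then $p+q+W\le\sigma$, and $\sigma\ge2$. Hence
$|V|=4+3p+q+2W\le5\sigma$ and $|E|=5p+q+4W\le5\sigma$, and the graph can be written down in time
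$O(\sigma)$. It has no parallel edges. All edges point forward if we list first the sources, then
the $v_j$, then the inner vertices of each path in order, then the $r_i$, and last the sinks. All
capacities are positive integers that are at most $T$. Since $D_i\le U|M_i|+U$, we have
$T\le(p+W+q)U\le\sigma U$.

Let $\vz$ be a solution. For each $j$, send $U$ units of commodity 1 over $(s_1,v_j)$, and continue
with $\vz(j)$ units on $P_j^+$ and $U-\vz(j)$ units on $P_j^-$. Each marked edge $e$ now carries
$\lambda_{\vz}(e)$. By \eqref{eq:key}, the unused capacity of $M_i$ is at least $D_i$. So there are
amounts $g(e)\in[0,U-\lambda_{\vz}(e)]$ with $\sum_{e\in M_i}g(e)=D_i$. For each $e=(y,y')\in M_i$,
send $g(e)$ units of commodity 2 along $s_2,y,y',r_i,t_2$. The two commodities meet only on marked
edges, all capacities are respected, and the throughput is $T$.
\end{proof}

\subsubsection{LIBA to 2CFA}

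\begin{lemma}[\textsc{liba} to \textsc{2cfa}]
\label{lem:liba-2cfa}
Let $\vf_1,\vf_2$ be an $\eps$-solution of this \textsc{2cf} instance. Then
\[
\vz(j)=\min\Bigl(\{U\}\cup\{\vf_1(e): e\text{ is a marked edge of }P_j^+\}\Bigr)
\]
defines an $11\sigma^2\eps$-solution of the \textsc{lib} instance. It can be computed in time
$O(\sigma)$.
\end{lemma}

\begin{proof}
The running time is clear, and $\vz\in[0,U]^p$ because $\vf_1\ge\zero$. Put $\gamma=|V|\eps$.

\medskip\noindent\emph{The gates are almost full.}
By \eqref{eq:value},
\[
\sum_j\vf_1(s_1,v_j)+\sum_i\vf_2(r_i,t_2)\ge T-2\eps .
\]
The capacities of these $p+q$ gates add up to $T$, and by \eqref{eq:cap} no term exceeds its
capacity by more than $\eps$. So no term falls short of its capacity by more than
$(p+q+1)\eps\le\gamma$. That is,
\begin{equation}
\label{eq:gates}
\vf_1(s_1,v_j)\ge U-\gamma,\qquad \vf_2(r_i,t_2)\ge D_i-\gamma .
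\end{equation}

\medskip\noindent\emph{A cut for commodity 1.}
Take marked edges $e$ on $P_j^+$ and $e'$ on $P_j^-$. Let $S$ consist of the vertices of $P_j^+$ from
$v_j$ to the tail of $e$, the vertices of $P_j^-$ from $v_j$ to the tail of $e'$, all the row
vertices $r_i$, and $t_2$. An edge that branches off a variable path ends at a row vertex, row
vertices lead only to $t_2$, and no edge leaves $t_2$. Hence $e$ and $e'$ are the only edges leaving
$S$. The gate $(s_1,v_j)$ enters $S$, and $s_1,t_1\notin S$. By \eqref{eq:cut} and \eqref{eq:gates},
\[
\vf_1(e)+\vf_1(e')\ge U-2\gamma .
\]
If $\vz(j)<U$, we may choose $e$ with $\vf_1(e)=\vz(j)$, and we get $\vf_1(e')\ge U-\vz(j)-2\gamma$.
If $\vz(j)=U$, this bound is trivial. On the marked edges of $P_j^+$ we have $\vf_1\ge\vz(j)$ by
definition. Thus
\begin{equation}
\label{eq:first}
\vf_1(e)\ge\lambda_{\vz}(e)-2\gamma\qquad\text{for every marked edge } e.
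\end{equation}

\medskip\noindent\emph{A cut for commodity 2.}
Let $S'$ consist of $r_i$ and the heads of the edges in $M_i$. The head of a marked edge has no other
incoming edge, and every edge into $r_i$ starts in $S'$. Hence the edges entering $S'$ are exactly
those of $M_i$. The gate $(r_i,t_2)$ leaves $S'$, and $s_2,t_2\notin S'$. By \eqref{eq:cut} and
\eqref{eq:gates},
\begin{equation}
\label{eq:second}
\sum_{e\in M_i}\vf_2(e)\ge D_i-2\gamma .
\end{equation}

\medskip\noindent\emph{Both commodities must fit on $M_i$.}
Applying \eqref{eq:second}, then \eqref{eq:cap} with \eqref{eq:first}, and then \eqref{eq:key}, we get
\[
D_i-2\gamma\le\sum_{e\in M_i}\vf_2(e)
\le\sum_{e\in M_i}\bigl(U+\eps-\lambda_{\vz}(e)+2\gamma\bigr)
=D_i+\vd(i)-(\mB\vz)(i)+|M_i|(\eps+2\gamma).
\]
Since $|M_i|+1\le\sigma$ and $\gamma\le5\sigma\eps$, this gives
$(\mB\vz)(i)-\vd(i)\le\sigma(\eps+2\gamma)\le11\sigma^2\eps$.
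\end{proof}

\section{Main Theorem}
\label{sec:main}

It remains to compose the two steps. We record the constants, each of which is smaller than its
counterpart in \cite[Theorem 5.1]{DKZ22}.

\begin{theorem}[Theorem~\ref{thm:main} with explicit constants]
Theorem~\ref{thm:main} holds with
\[
|V|,|E|\le55N\ell,\qquad \norm{\vu}_{\max}\le T\le22NRX\ell,\qquad
\eps^{2cf}=\frac{\eps^{lp}}{2662\,N^3X\ell^2}.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:lp-lib} and then Lemma~\ref{lem:lib-2cf}. As $\sigma\le11N\ell$ and $U\le2RX$,
this takes time $O(N\ell)$ and gives an acyclic network with the stated size, capacities and target.
The network has a solution if the \textsc{lp} instance has one. Conversely,
Lemmas~\ref{lem:liba-2cfa} and~\ref{lem:lpa-liba} turn an $\eps^{2cf}$-solution, in time $O(N\ell)$,
into a vector $\vx\ge\zero$ whose error is at most
\[
2NX\cdot11\sigma^2\eps^{2cf}\le2662\,N^3X\ell^2\,\eps^{2cf}=\eps^{lp}. \qedhere
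\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Run the algorithm on the instance of Theorem~\ref{thm:main}, which has $|E|=O(N\ell)$ and
$\norm{\vu}_1/\eps^{2cf}\le\poly(N,R,X)/\eps^{lp}$. If it returns a flow, convert that flow. If it
reports that no solution exists, then the \textsc{lp} instance has none either.
\end{proof}

\begin{remark*}[Optimization]
As in \cite{DKZ22}, one maximizes $\vc^\top\vx$ by binary search on the threshold. Here is one way to
do so that keeps the data small. Suppose the constraints are feasible, and let $0<\eps\le1$. The
optimum $\mathrm{OPT}$ lies in $[-U,U]$, where $U=X\lceil R\rceil$. Let
$L=\lceil\log_2(2/\eps)\rceil$, and consider a threshold $K=K_0+\sum_{h=1}^L\kappa_h2^{-h}$ with an
integer $K_0\in[-U,U]$ and bits $\kappa_h$. Add variables $y_0,\dots,y_L$ with $y_0=1$ and
$2y_h=y_{h-1}$, writing each equation as two inequalities, and require
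$\vc^\top\vx-\sum_h\kappa_hy_h\ge K_0$. This is an \textsc{lp} instance with $N+O(L)$ nonzeros, radius
$R+2$, and entries of magnitude at most $\max\{U,2\}$. In an $\eta$-solution we have
$|y_h-2^{-h}|\le\eta$ by induction, so $\vc^\top\vx\ge K-(L+1)\eta$. With $\eta=\eps/(2L+2)$, one call
to an \textsc{lpa} algorithm therefore either finds a point of value at least $K-\eps/2$ or shows that
$\mathrm{OPT}<K$. After $O(\log(RX/\eps)+1)$ calls, binary search returns $\vx\ge\zero$ with
$\mA\vx\le\vb+\eps\one$ and $\vc^\top\vx\ge\mathrm{OPT}-2^{-L}-\eps/2\ge\mathrm{OPT}-\eps$.
\end{remark*}

\end{document}
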